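\documentclass[twocolumn,floatfix,pra,aps]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}

\title{Optimal preparation of arbitrary graph states using photonic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atom-cavity modules entangle photons deterministically, but in existing module networks the number of atom-light interactions per photon grows with the connectivity of the target state. We describe networks in which the links are made by linear optics acting on laser pulses. Any graph state of $n$ photons is prepared with $2n$ interactions, up to heralded deletions whose probability falls inversely with the laser amplitude, or with $4n$ interactions and no deletions. We prove that almost all graph states require $(2-o(1))n$ interactions, however the auxiliary light is processed. For the two-dimensional cluster state the network has one module per row.
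\end{abstract}

\maketitle

\section{Introduction}

Measurement-based computation moves every entangling operation of a quantum computer into the preparation of a graph state \cite{RB,RBB}. This suits optics, where interference, single qubit rotations and detection are comparatively easy. The hard operation is the deterministic interaction of light with matter, and so it is natural to judge an architecture by how many such interactions it needs.

The photonic module \cite{Module}, a single atom in a cavity, supplies this interaction. Stephens \emph{et al.} \cite{Stephens} arranged modules into a network that continuously prepares a two-dimensional cluster state without storing photons. It uses five modules per row of the cluster and five interactions per photon. The design was extended to three dimensions \cite{Devitt3D}, and Ionicioiu and Munro \cite{IM} reduced it to three modules per row and four interactions per photon. If delay lines are allowed, a single atom can prepare the square lattice with two interactions per photon \cite{Pichler} and the $d$-dimensional cubic lattice with $d$ \cite{Shi,Wan}. General graphs can be prepared by coupled emitters \cite{Li}. All of these schemes are Clifford circuits on qubits. For such circuits the worst-case cost of an $n$ qubit graph state is $\Theta(n^2/\log n)$ two-qubit gates, even with ancillas and measurements \cite{Kumabe}.

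Multiphoton light offers a way around this bound. A coherent pulse can act as a bus between atoms \cite{Spiller,vanLoock}, and a weak beam splitter acts as a phase gate between qubits encoded in coherent states \cite{Ralph}. The work closest to ours is that of Han and Lau \cite{HanLau}. They transfer a continuous-variable cluster state to matter qubits with one conditional displacement per qubit, and they convert the effect of finite squeezing into heralded erasure. Transcribed directly to photonic modules, their method takes three interactions per photon. It also requires squeezed light and has erasures at any finite squeezing.

Here we determine the optimal cost. Using modules, laser light, linear optics and homodyne detection, we prepare any graph state with two interactions per photon, exactly apart from heralded deletions that can be made as rare as desired. A second network has no deletions, at finite laser power, and uses four interactions per photon. Together they prepare any $n$ photon graph state exactly with at most $2n+1$ interactions on average. We then prove that for almost all graphs the average cannot be less than $2n-O(\sqrt{n\log n})$. This holds for every network in which the output photons meet only modules and single qubit optics, with no restriction on the auxiliary light. Table \ref{tab} compares these results with earlier networks.

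Section \ref{sec:module} sets out the action of the module and Section \ref{sec:prep} gives the preparation networks. The lower bound is proved in Section \ref{sec:lower}, and Section \ref{sec:consume} considers computation and loss.

\begin{table}[b]
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Network & Graphs & Interactions & Deletions\\
 & & per photon & \\
\hline
Ref.~\cite{Stephens} & square lattice & 5 & no\\
Ref.~\cite{IM} & square lattice & 4 & no\\
Refs.~\cite{Pichler,Shi} & $d$-dim.\ lattice & $d$ & no\\
Clifford \cite{Kumabe} & any & $\Theta(n/\log n)$ & no\\
Ref.~\cite{HanLau} & any & 3 & yes\\
\hline
Sec.~\ref{sec:two} & any & 2 & yes\\
Sec.~\ref{sec:four} & any & 4 & no\\
Both, on average & any & $2+1/n$ & no\\
Lower bound & almost all & $2-o(1)$ & no\\
\hline
\end{tabular}
\caption{Cost of preparing an $n$ photon graph state. Every passage of a single photon or a laser pulse through a module is counted. The Clifford entry is the worst case, and the entry for Ref.~\cite{HanLau} is our count using Eqs.~(\ref{copy}) and (\ref{cd}).}
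\label{tab}
\end{center}
\end{table}

\section{Photonic module}
\label{sec:module}

The module is an atomic qubit coupled dispersively to one cavity mode with annihilation operator $a$. A pulse stays in the cavity for the time $\delta_t$ in which each photon acquires a phase $\pi$ conditional on the atom. We label the atomic states by the eigenvalue $s=\pm1$ of $Z$. Up to an unconditional phase shift, the module applies
\begin{equation}
M=s^{a^\dagger a}.
\end{equation}
One application of $M$ is called an \emph{interaction}. We assume that this expression holds for pulses containing several photons. It follows from the dispersive Hamiltonian of Ref.~\cite{Stephens} provided that the coupling into and out of the cavity is linear. It can also be realized by reflection from the cavity \cite{WangDuan}, as has been demonstrated with coherent pulses \cite{Hacker}. Until Section \ref{sec:consume} all components are ideal, and all operations other than $M$ are taken to be instantaneous.

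We use the module in three ways. First, suppose that only vertical polarization couples to the atom. A photon in the state $(\ket{H}+\ket{V})/\sqrt2$ leaves in $(\ket{H}+s\ket{V})/\sqrt2$, so after a wave plate the photon holds a copy of $s$:
\begin{equation}
\ket{s}\rightarrow\ket{s}\ket{s}.
\label{copy}
\end{equation}
Measuring the atom in the $X$ basis then transfers its state to the photon, up to a known $Z$. We call these photons \emph{signal photons}. Second, a coherent pulse is transformed as
\begin{equation}
\ket{\gamma}\rightarrow\ket{s\gamma}.
\label{flip}
\end{equation}
Third, two interactions separated by a displacement $D(b)$ give a conditional displacement,
\begin{equation}
MD(b)M=D(sb),\qquad D(b)\ket{\gamma}=e^{i\,{\rm Im}(b\gamma^*)}\ket{\gamma+b}.
\label{cd}
\end{equation}

A passive interferometer multiplies the vector of coherent amplitudes by a unitary matrix and adds no phase to the state. Any unitary can be realized in this way \cite{Reck}. Homodyne detection measures the quadrature $(a-a^\dagger)/i\sqrt2$. For a coherent state with amplitude $u+iv$, the outcome $y$ occurs with amplitude
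\begin{equation}
\ip{y}{u+iv}=\pi^{-1/4}e^{-(y-\sqrt2v)^2/2}\,e^{-i\sqrt2uy+iuv}.
\label{hom}
\end{equation}

\section{Graph state preparation}
\label{sec:prep}

Let $G$ be a graph with $n$ vertices, at least one edge, and maximum degree $\Delta$. Let $A$ be its adjacency matrix, where each edge may be given either sign, $A_{ij}=A_{ji}=\pm1$. The operator $\exp(\pm i\pi Z_iZ_j/4)$ differs from a controlled-$Z$ gate only by single qubit $Z$ rotations. Up to known rotations of this kind, the graph state is therefore
\begin{equation}
\ket{G}=2^{-n/2}\sum_{s\in\{\pm1\}^n}e^{i\pi s^TAs/8}\ket{s}.
\label{graph}
\end{equation}
Known $Z$ rotations can be undone by a phase shifter or absorbed into later measurement bases, and we disregard them.

\subsection{Constant time preparation}
\label{sec:two}

The first network has $n$ modules and one $N$ mode interferometer. The interferometer is specified by a number $r>0$, a real $N\times n$ matrix $W$ and a real symmetric $N\times N$ matrix $R$ such that
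\begin{equation}
W^TW=1,\quad R^2=1,\quad W^TRW=A/r+\text{diagonal}.
\label{WR}
\end{equation}
Two choices are useful. In the first, $N=2n$ and $r=\|A\|$ is the spectral norm. With $B=A/r$ we take
\begin{equation}
W=\begin{pmatrix}1\\0\end{pmatrix},\qquad
R=\begin{pmatrix}B&\sqrt{1-B^2}\\ \sqrt{1-B^2}&-B\end{pmatrix}.
\end{equation}
In the second, $N=\Delta n$ and $r=\Delta$. Here $W$ splits each pulse into $\Delta$ equal parts, and one part is assigned to each incident edge. The matrix $R$ exchanges the two parts on edge $ij$, with sign $A_{ij}$, and fixes any unassigned part. For this choice $e^{i\theta R}$ consists of one beam splitter per edge and some phase shifters.

Choose a real laser amplitude $\alpha>0$ with $\alpha^2\geq\pi r/4$, and define $0<\theta\leq\pi/4$ and $w$ by
\begin{equation}
\sin2\theta=\frac{\pi r}{4\alpha^2},\qquad w=\sqrt2\,\alpha\sin\theta.
\end{equation}
Each atom is prepared in $\ket{+}$. In the first time step a pulse $\ket{\alpha}$ passes through each module. The pulses enter the interferometer $e^{i\theta R}W$, with vacuum in the unused ports, and all $N$ outputs are homodyned. In the second time step a signal photon passes through each module and the atoms are measured in the $X$ basis.

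To find the output, fix the atomic values $s$. By Eq.~(\ref{flip}) the amplitudes at the detectors are $u+iv$, where
\begin{equation}
u=\alpha\cos\theta\,Ws,\qquad v=\alpha\sin\theta\,RWs.
\end{equation}
Each factor in Eq.~(\ref{hom}) can now be evaluated. Since $s_j^2=1$, the diagonal term in Eq.~(\ref{WR}) is a constant, and
\begin{equation}
u\cdot v=\frac{\alpha^2\sin2\theta}{2r}\,s^TAs+\text{const}=\frac{\pi}{8}s^TAs+\text{const}.
\end{equation}
This is the phase required by Eq.~(\ref{graph}). The phase $\sqrt2\,u\cdot y$ is linear in $s$, so it is a known $Z$ rotation. For the modulus, let $z=W^TRy$. Because $RW$ is an isometry, we can write $y=RWz+y_\perp$ with $y_\perp$ orthogonal to its range, and then
\begin{equation}
|y-\sqrt2v|^2=|y_\perp|^2+\sum_j(z_j-ws_j)^2.
\end{equation}
The part $y_\perp$ carries no information about $s$. The unnormalized state of the signal photons is thus
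\begin{equation}
\prod_{j}\pi^{-1/4}e^{-(z_j-wZ_j)^2/2}\,\ket{G}.
\label{filtered}
\end{equation}
The conditions (\ref{WR}) have ensured that the error is a product of known single photon operators.

An error of this form can be converted into erasure, as in Ref.~\cite{HanLau}. Photon $j$ passes a variable partial polarizer, which multiplies the amplitude of the component $s_j={\rm sgn}\,z_j$ by $e^{-2w|z_j|}$ and sends the rejected light to a detector. If the photon is transmitted, its factor in Eq.~(\ref{filtered}) becomes $\pi^{-1/4}e^{-(|z_j|+w)^2/2}$ for both values of $s_j$, and the error is gone. If it is rejected, it has been measured in the $Z$ basis, which deletes vertex $j$ from the graph. Given $s$, the $z_j$ are independent, and the probability of transmission is
\begin{equation}
\pi^{-1/2}\int e^{-(|z|+w)^2}dz=1-{\rm erf}(w)
\end{equation}
whatever the value of $s_j$.

We conclude that \emph{with $2n$ interactions, in time $2\delta_t$, the network prepares exactly the graph state of $G$ with a known set of vertices deleted. Each vertex is deleted independently with probability}
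\begin{equation}
p={\rm erf}(w)\leq\frac{\sqrt\pi\,r}{2\alpha}.
\label{pdel}
\end{equation}
The inequality follows from $w\leq\alpha\sin2\theta$ and ${\rm erf}(w)\leq2w/\sqrt\pi$.

\subsection{Preparation without deletions}
\label{sec:four}

Deletions occur because the measured quadrature depends weakly on $s$. Two further interactions remove this dependence. Take $\alpha^2\geq\pi\|A\|/8$ and define the real symmetric matrix
\begin{equation}
\Theta=\arcsin\frac{\pi A}{8\alpha^2}.
\end{equation}
As before, the atoms start in $\ket{+}$ and a pulse $\ket{\alpha}$ passes through each module. An $n$ mode interferometer $e^{i\Theta}$ then produces the amplitudes $\alpha e^{i\Theta}s$.

Output $j$ is returned to module $j$, displaced by $-\alpha$, and sent through the module once more. By Eq.~(\ref{cd}) this displaces it by $-\alpha s_j$. The total phase acquired is
\begin{equation}
{\rm Im}\left(-\alpha^2s^Te^{-i\Theta}s\right)=\alpha^2s^T(\sin\Theta)s=\frac{\pi}{8}s^TAs,
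\label{phase4}
\end{equation}
and the amplitudes become
\begin{equation}
\alpha(e^{i\Theta}-1)s=2i\alpha\,e^{i\Theta/2}\sin(\Theta/2)\,s.
\end{equation}
A second interferometer $-ie^{-i\Theta/2}$ converts these into the real vector $u=2\alpha\sin(\Theta/2)s$, and the pulses are homodyned. With $v=0$, Eq.~(\ref{hom}) depends on $s$ only through the phase $\sqrt2\,u\cdot y$, which is a known $Z$ rotation. The atoms are left in $\ket{G}$, and Eq.~(\ref{copy}) transfers this state to the signal photons.

Hence \emph{with $4n$ interactions, in time $4\delta_t$, any graph state is prepared exactly for every measurement outcome.}

The two networks can be combined. We run the network of Section \ref{sec:two}, and if any photon is deleted we discard the result and run the present one. The output is always $\ket{G}$, and the mean number of interactions is at most $2n+4n^2p$. By Eq.~(\ref{pdel}), \emph{this mean is at most $2n+1$ when $\alpha\geq2\sqrt\pi\,rn^2$.} The much weaker condition $\alpha/(rn)\rightarrow\infty$ gives $2n+o(n)$.

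\subsection{Continuous preparation}

A long computation calls for a cluster that is prepared as it is consumed. Consider a graph with $m$ rows, in which consecutive vertices of each row are joined and the vertices of column $t$ are joined according to an arbitrary graph $G_t$.

We use one module per row. In cycle $t$ either of the above procedures is applied for $G_t$, except that the atoms are not measured. Each atom instead undergoes a Hadamard gate before the next cycle, as in Ref.~\cite{Lindner}. Let $x_t\in\{0,1\}^m$ be the atomic values during cycle $t$, which are copied to the photons of column $t$. The Hadamard gates contribute the amplitude $\prod_t(-1)^{x_t\cdot x_{t+1}}$, and this supplies the edges along the rows. The laser pulses multiply this amplitude by the functions of $x_t$ found above. These supply the edges within the columns, with the same deletion probability as before. The atoms are measured only after the final column.

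For the two-dimensional cluster state $G_t$ is a path, and we can take the second choice of interferometer in Section \ref{sec:two} with $\Delta=2$. Each row then contains one module, one balanced beam splitter, two homodyne detectors and a partial polarizer. Adjacent rows share one weak beam splitter. A switch of period $2\delta_t$ at the ports of each module alternates laser pulses with signal photons. The homodyne results are available a time $\delta_t$ before the corresponding photon emerges, so no photon is stored.

This network produces a column every $2\delta_t$, the rate of the asynchronous network of Ref.~\cite{Stephens}, with one module per row in place of five. Each signal photon visits one module rather than five. The price is deletions with probability $p\leq\sqrt\pi/\alpha$. The version without deletions also has one module per row and produces a column every $4\delta_t$, so it occupies $4\delta_t$ of module time per photon compared with $10\delta_t$ in Ref.~\cite{Stephens}. Taking $G_t$ to be a square lattice gives the three-dimensional cluster at the same cost per photon.

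\section{Minimum number of interactions}
\label{sec:lower}

We now show that two interactions per photon are necessary in a broad class of networks. A network contains $n$ signal photons, any number of atomic qubits, and an auxiliary system of any dimension that represents all other light. These parts start in a product state. Any operation on a single atom, on a single signal photon, or on the auxiliary system as a whole is free. This includes measurement, and the replacement of a qubit by a fresh one. An interaction is any unitary
\begin{equation}
\ket{0}\bra{0}\otimes U_0+\ket{1}\bra{1}\otimes U_1
\end{equation}
controlled by one atom and acting on one signal photon, on another atom, or on the auxiliary system. Every choice, including the routing, may depend on earlier measurement results.

The class contains the networks of Section \ref{sec:prep} and the module and emitter schemes cited in the Introduction. It excludes only schemes in which the output photons themselves interfere with each other or with other light.

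\subsection{Reduction to an overlap}

Call an $n$ qubit unit vector a \emph{chain state} if, for some ordering of the qubits, it has Schmidt rank at most two across every cut between an initial segment and the remainder. Let $\Lambda(\psi)$ be the largest value of $|\ip{\phi}{\psi}|^2$ over chain states $\phi$.

Suppose that $G$ has no isolated vertex. Consider any set of measurement records in each of which at most $g$ interactions occur. Let $P$ be the probability of this set and let $F$ be the mean fidelity of the output with $\ket{G}$, conditioned on it. We claim that
\begin{equation}
P\left(F-\tfrac12\right)\leq2^{g-n}\Lambda(G).
\label{overlap}
\end{equation}

Let $\rho_c$ be the unnormalized output for record $c$. If some signal photon has no interaction in this record, then it is unentangled with the others. In $\ket{G}$ it is maximally entangled with them, so $\bra{G}\rho_c\ket{G}\leq\frac12{\rm tr}\rho_c$. Such records contribute at most $P/2$ to $PF$.

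For the other records, call the first interaction of each signal photon \emph{primary} and every other interaction \emph{secondary}. There are at most $g-n$ secondary interactions. Define a monitored network, which measures the control atom in the $Z$ basis just before each secondary interaction and ignores the result. Each added measurement maps a state $\rho$ to $(\rho+Z\rho Z)/2\geq\rho/2$. Completely positive maps preserve operator inequalities, so the outputs $\rho_c'$ of the monitored network satisfy
\begin{equation}
\rho_c\leq2^{g-n}\rho_c',\qquad\sum_c{\rm tr}\rho_c'\leq1.
\label{pinch}
\end{equation}

Now expand $\rho_c'$ into pure branches by fixing the ignored results, a pure initial state, a Kraus operator for each free operation, and final basis states for the atoms and the auxiliary system. In each branch every secondary interaction is a product operator, so the auxiliary system and the different atoms decouple. Each signal photon is attached to just one atom, through its primary interaction. Order the photons by atom, and by time of attachment for each atom. A cut in this ordering crosses at most one two-level atomic wire, so the branch is a multiple of a chain state. It follows that $\bra{G}\rho_c'\ket{G}\leq\Lambda(G)\,{\rm tr}\rho_c'$. Together with Eq.~(\ref{pinch}) this proves Eq.~(\ref{overlap}).

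\subsection{Typical graphs}

It remains to show that $\Lambda(G)$ is usually close to $2^{-n}$. Ghosh, Hangleiter and Helsen \cite{Ghosh} bounded the overlap of a random graph state with product states, using a net together with the moments of random stabilizer states \cite{GNW}. We adapt their method to chain states and derive the moment bound directly. Write $\ell=\log_2(4n+1)$.

By successive Schmidt decompositions \cite{Schon}, every chain state has the form $\bra{0}T_n\cdots T_1\ket{0}$. Here $T_j:\mathbb{C}^2\rightarrow\mathbb{C}^2\otimes\mathbb{C}^2$ has operator norm at most one, and it updates a two-level index while emitting the $j$th qubit in the ordering. Conversely, every vector of this form has norm at most one.

The allowed $T_j$ form the unit ball of a 16-dimensional real normed space. This ball contains a net of at most $(4n+1)^{16}$ points that comes within $1/(2n)$ of each of its elements. Fix an ordering and a state $\psi$. The overlap with $\psi$ is multilinear in the $T_j$; let $\mu$ be its largest modulus. Starting from a maximizer, replace the $T_j$ by their nearest net points one at a time. Each replacement changes the overlap by at most $\mu/(2n)$, so its final modulus is at least $\mu/2$. Including all $n!$ orderings, we obtain a fixed set $\mathcal N$ of at most $2^{17n\ell}$ vectors, each of norm at most one, such that for every $\psi$
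\begin{equation}
\Lambda(\psi)\leq4\max_{\phi\in\mathcal N}|\ip{\phi}{\psi}|^2.
\label{net}
\end{equation}

Next let $q(x)=\sum_{i\leq j}q_{ij}x_ix_j$ have independent uniform binary coefficients, and let $\ket{q}=2^{-n/2}\sum_x(-1)^{q(x)}\ket{x}$. This is the state of a uniformly random graph with random $Z$ operators applied, and these operators do not change $\Lambda$. For any $\phi$ with $\|\phi\|\leq1$ and any integer $k\geq1$, we show that
\begin{equation}
\mathbb{E}\,|\ip{\phi}{q}|^{2k}\leq2^{2k^2-nk}.
\label{moment}
\end{equation}

Expanding the left side gives $2^{-nk}$ times a sum over $2k$ bit strings, which we arrange as the rows of a $2k\times n$ matrix $Y$. The average over $q$ vanishes unless $Y^TY=0$ modulo two, that is, unless the columns of $Y$ span a self-orthogonal binary code $C$. Such a code extends to a self-dual code. Indeed, while $\dim C<k$ the space $C^\perp/C$ has dimension at least two, so it has a nonzero element of even weight, which can be adjoined to $C$.

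A self-dual code has a $k\times2k$ generator matrix, so there are at most $2^{2k^2}$ such codes. Fix one of them. After permuting coordinates its generator is $(1\,|\,Q)$ with $QQ^T=1$, so $Q$ is invertible. The matrices $Y$ with all columns in this code have arbitrary first $k$ rows $Y_1$, and last $k$ rows $Q^TY_1$. Let $f(Y_1)$ be the product of $|\ip{x}{\phi}|$ over the rows $x$ of $Y_1$. By the Cauchy-Schwarz inequality, the moduli of the terms belonging to this code sum to at most
\begin{equation}
\sum_{Y_1}f(Y_1)f(Q^TY_1)\leq\sum_{Y_1}f(Y_1)^2=\|\phi\|^{2k}\leq1.
\end{equation}
Summing over codes proves Eq.~(\ref{moment}).

By Markov's inequality, $|\ip{\phi}{q}|^2$ exceeds $2^{4k-n}$ with probability at most $2^{-2k^2}$. Take $k=\lceil3\sqrt{n\ell}\,\rceil$, so that $2k^2\geq18n\ell$. A union bound over $\mathcal N$ and Eq.~(\ref{net}) give
\begin{equation}
\Lambda(G)\leq2^{4k+2-n}
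\label{typical}
\end{equation}
except with probability $2^{-n\ell}$. An isolated vertex occurs with probability at most $n2^{1-n}$.

Let $G$ have no isolated vertex and satisfy Eq.~(\ref{typical}). If a network uses at most $g$ interactions and reaches $F\geq3/4$, then Eq.~(\ref{overlap}) with $P=1$ gives $g\geq2n-4k-4$. If a network is exact, then $F=1$ for every set of records, and Eq.~(\ref{overlap}) shows that it uses at most $2n-4k-3-j$ interactions with probability at most $2^{-j}$. Summing over $j\geq1$, its mean number of interactions is also at least $2n-4k-4$.

We have proved that \emph{for all but a fraction $n2^{1-n}+(4n+1)^{-n}$ of the graphs on $n$ labeled vertices, at least
\begin{equation}
2n-12\sqrt{n\log_2(4n+1)}-8
\label{lower}
\end{equation}
interactions are needed in the worst case to reach fidelity $3/4$, and at least as many are needed on average for exact preparation.} The networks of Section \ref{sec:prep} meet both bounds to leading order. In particular, replacing the interferometer and homodyne detectors by a universal quantum computer would save only $o(n)$ interactions.

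\section{Consuming the state}
\label{sec:consume}

Access to arbitrary graphs changes the cost of a computation. Consider a circuit on $n_0$ qubits with $n_T$ $T$ gates and any number of Clifford gates. Replacing each $T$ gate by a controlled-NOT onto a fresh qubit produces a stabilizer state of $n_0+n_T$ qubits. Adaptive single qubit measurements of this state reproduce the circuit \cite{RBB}, and the state is a graph state up to single qubit Clifford gates \cite{Nest}. The computation therefore needs $4(n_0+n_T)$ interactions, or $2(n_0+n_T)+1$ on average, and the Clifford gates affect only the interferometer settings. On a two-dimensional cluster the cost is instead proportional to the area of the circuit. In the network of Section \ref{sec:four} the atoms can hold the state until each photon is due to be measured.

The laser pulses do make the networks sensitive to loss. Suppose that each passage of a pulse through a module is followed by a loss with transmission $\tau$, independent of the atomic state. Uniform loss in the interferometers can be included in $\tau$. Signal photons pass through only one module, and we condition on their arrival.

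In Section \ref{sec:two} we then use $\sqrt\tau\alpha$ in place of $\alpha$. The lost light is in the state $\ket{\sqrt{1-\tau}\,\alpha s_j}$, so each photon suffers an independent $Z$ error with probability $(1-e^{-2(1-\tau)\alpha^2})/2$. Increasing $\alpha$ trades deletions for these errors. For small loss the two are balanced at a rate of order $[r^2(1-\tau)]^{1/3}$.

The network of Section \ref{sec:four} is more robust. Choose $\tau^2\alpha^2=\pi\|A\|/8$, $\Theta=\arcsin(A/\|A\|)$ and displacement $-\tau\alpha$. With $S={\rm diag}(s)$, the amplitudes immediately after the three passages are
\begin{equation}
\alpha s,\qquad\sqrt\tau\,\alpha Se^{i\Theta}s,\qquad\tau\alpha(e^{i\Theta}-1)s.
\end{equation}
The displacement acts on $\tau\alpha Se^{i\Theta}s$ and gives the phase $\tau^2\alpha^2s^T(\sin\Theta)s=\pi s^TAs/8$, as in Eq.~(\ref{phase4}). The homodyned amplitudes are still real. The only error is therefore that the environment is left in a coherent state $\ket{e(s)}$. Since $\|\Theta\|\leq\pi/2$, its mean photon number is at most $(1-\tau)(1+\tau+2\tau^2)\alpha^2n\leq4(1-\tau)\alpha^2n$. Projecting onto the vacuum gives
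\begin{align}
F&=\Big\|2^{-n}\sum_s\ket{e(s)}\Big\|^2\geq\Big|2^{-n}\sum_s\ip{0}{e(s)}\Big|^2\nonumber\\
&\geq\exp\left[-\frac{\pi(1-\tau)}{2\tau^2}\|A\|\,n\right].
\end{align}

The signs of the edges are still free. Every bipartite graph with maximum degree $\Delta\geq2$ has a signing with $\|A\|\leq2\sqrt{\Delta-1}$ \cite{MSS}, and every graph has one with $\|A\|=O(\sqrt{\Delta\log^3\Delta})$ \cite{BL}. The error per photon thus grows essentially as $(1-\tau)\sqrt\Delta$, whereas a network that makes each edge separately exposes each photon to a loss of order $(1-\tau)\Delta$. This is an advantage only at high degree, and it should be weighed against the fact that the loss of a single photon is heralded while loss from a laser pulse is not.

\section{Conclusions and further work}

We have given two networks of photonic modules that prepare any graph state with a fixed number of interactions per photon. One uses two interactions and has rare heralded deletions, and the other uses four and has none. Both can run continuously with one module per row of a cluster. Combined with Eq.~(\ref{lower}), they show that the minimum mean cost of exactly preparing almost any graph state is $2+o(1)$ interactions per photon.

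Several questions remain. The lower bound concerns typical graphs and does not apply to the square lattice, for which our count of two equals that of the delay line scheme \cite{Pichler}. For exact preparation with Gaussian auxiliary optics, the optimal worst-case count lies between two and four per photon, and we have not determined it. Finally, we have treated only uniform loss. Errors in the conditional phase grow with the photon number of the pulses, and they would need to be modeled before a fault tolerance threshold could be assigned to these networks.

\end{document}
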